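\documentclass[final]{aipproc}
\layoutstyle{6x9}

\newcommand{\nn}{\nonumber}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\req}[1]{(\ref{#1})}
\def\gev{~{\rm GeV}}
\def\als{\alpha_{\rm s}}
\def\Qb{\overline{Q}}
\def\cQ{{\cal Q}}
\def\cF{{\cal F}}
\def\yb{\bar{y}}
\def\xb{\bar{x}}

\begin{document}

\title{Meson-mass effects and the gluon contents of the $\eta$ and
$\eta^\prime$ mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}

{address={}}

\begin{abstract}
The meson-mass corrections which the twist-two operators generate in the
$\eta-\gamma^*$ and $\eta^\prime-\gamma^*$ transition form factors are
summed to all powers in closed form. The result holds for arbitrary
space-like virtualities, to NLO in massless QCD including the two-gluon
component, and to all orders in the conformal limit. It involves no new
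parameter. For the $\eta^\prime$ the mass terms outweigh the signal from
which the gluon distribution amplitude has been extracted.
\end{abstract}

\maketitle

The cleanest source of information on the two-gluon component of the
$\eta$ and $\eta^\prime$ mesons is their coupling to two photons. At large
virtuality the transition form factor is a convolution of a perturbative
kernel with the meson's distribution amplitudes \cite{bro80}. It has been
measured with one virtual photon \cite{data} and, for the $\eta^\prime$,
with two \cite{babar18}. A leading-twist NLO analysis of the early data
gave $B_2^{(g)}=9\pm 12$ for the lowest gluonic Gegenbauer coefficient
\cite{kroll03}; the BaBar data changed this to $19\pm 5$ \cite{KP13}. The
analysis has been extended to two virtual photons \cite{KP19}. Two-loop
kernels are by now known for the flavour singlet with one real photon
\cite{JS} and for the doubly virtual pion form factor \cite{shi}. In all
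this work the meson mass, $m$, is neglected. The gluon coefficient, however,
is read off from a mild logarithmic $Q^2$ dependence, while
$m_{\eta^\prime}^2=0.917\gev^2$. Terms of relative order $m^2/Q^2$ have been
included at tree level in \cite{agaev,JV}.

A systematic definition of such `kinematic' corrections is due to Braun and
Manashov \cite{BM}: one keeps the traceless twist-two conformal operators
together with all their total derivatives (descendants). What is left over
is genuine higher twist. Conformal symmetry fixes the coefficients of the
descendants \cite{ferrara}. Braun, Ji and Manashov used this fact to sum them
in the position-space expansion of two electromagnetic currents, chiefly for
vector operators but with a discussion of the axial-vector ones
\cite{BJM20}. The axial-vector amplitudes in momentum space have been worked
out for Compton scattering with one real photon, at tree level and up to
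twist six \cite{BJM25}. Here, the kinematic part of the pseudoscalar form
factors is obtained in closed form for all twists, both virtualities and
any anomalous dimension. This provides the NLO mass corrections and, in
particular, those to the gluon contribution. To my knowledge neither the
closed form nor these corrections have been given before. The method is the
Casimir equation, which Dolan and Osborn \cite{DO} used for four-point
functions. For another approach to conformal partial waves in momentum
space see \cite{gillioz}.

The conventions are those of \cite{kroll03}. For $P=\eta,\eta^\prime$ the
octet, singlet ($i=8,1$) and gluon distribution amplitudes are
\be
\Phi_{i}=\frac32(1-\xi^2)\sum_{n=0,2,\cdots}B_n^{(i)}C_n^{3/2}(\xi)\,,\qquad
\Phi_{g}=\frac1{16}(1-\xi^2)^2\sum_{n=2,4,\cdots}B_n^{(g)}C_{n-1}^{5/2}(\xi)\,,
\ee
with $B_0^{(i)}=1$. The label $P$ on the coefficients is suppressed. The
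vertex $\gamma^*(q)\gamma^*(q^\prime)\to P(p)$ is
$ie_0^2F_{P\gamma^*}\varepsilon^{\mu\nu\alpha\beta}q_\alpha q^\prime_\beta$,
and the decay constants are split off according to
\be
F_{P\gamma^*}=\frac{\sqrt2}{3\sqrt3}\,
\Big[f_P^{(8)}\cF^{(8)}+2\sqrt2\,f_P^{(1)}\cF^{(1)}\Big]\,.
\ee
The usual variables are $\Qb^2=(Q^2+Q^{\prime2})/2$ and
$\omega=(Q^2-Q^{\prime2})/(Q^2+Q^{\prime2})$. For a massive meson it is of
advantage to use $\cQ$, $y$ and $\yb$ instead, defined by
\be
\cQ^2=\Qb^2+\frac{m^2}{4}\,,\qquad y+\yb=\frac{\omega\Qb^2}{\cQ^2}\,,\qquad
y\yb=-\frac{m^2}{4\cQ^2}\,.
\label{eq:y}
\ee
Thus $y$ and $\yb$ are the roots of $\cQ^2y^2-\omega\Qb^2y-m^2/4$. This
polynomial is negative at $y=0$ and equals $\Qb^2(1\mp\omega)$ at $y=\pm1$,
so that both roots lie in $(-1,1)$ if both photons are space-like. For
$m\to0$ they become $\omega$ and $0$. Two functions will be needed,
\be
h_\lambda(y)={}_2F_1\Big(\frac\lambda2,\frac{\lambda+1}2;
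\lambda+\frac32;y^2\Big)\,,\qquad
\tilde h_\lambda(y)=(1-y^2)\Big(\lambda+y\frac{d}{dy}\Big)h_\lambda(y)
+h_\lambda(y)\,.
\ee

The central result is the following. In a conformal theory, consider an
axial primary operator of spin $n+1$ and twist $2+2\gamma$, renormalized at
the scale $\mu$. Together with all its descendants it contributes to the
form factor a constant multiple of
\be
\frac1{\cQ^2}\Big(\frac{\mu^2}{\cQ^2}\Big)^{\gamma}\,W_n(y,\yb;\gamma)\,,
\qquad
W_n=\frac{y^{n+2}R(y,\yb)-\yb^{\,n+2}R(\yb,y)}
{(\delta-2\gamma)\,(y-\yb)^3}\,,
\label{eq:main}
\ee
where
\ba
R(y,\yb)&=&\delta\,(y-\yb)\,h_\lambda(y)h_\sigma(\yb)
-2\yb\,\tilde h_\lambda(y)h_\sigma(\yb)
-2y\,h_\lambda(y)\tilde h_\sigma(\yb)\,,\nn\\
\lambda&=&n+1+\gamma\,,\qquad \sigma=\gamma-1\,,\qquad
\delta=(n+2)(n+1+2\gamma)\,.
\label{eq:R}
\ea
Bose symmetry requires $n$ to be even. Since $\tilde h_\sigma(0)=\gamma$, the
massless limit is $W_n=\omega^nh_\lambda(\omega)$, which is the known
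leading-twist partial wave \cite{mueller,MMP}. The constant is therefore
fixed by the massless theory.

For the proof a differential equation is derived first. Euclidean momenta are
used, with $p=q+q^\prime$, $s_1=q^2=Q^2$, $s_2=q^{\prime2}=Q^{\prime2}$ and
$s=p^2$, which is set to $-m^2$ at the end. Put $t=1+\gamma$. Up to a constant,
the matrix element of the primary is the traceless part of
$p_{\mu_0}\cdots p_{\mu_n}$. Inserted into the operator product expansion it
gives
\be
T^{\mu\nu}=E^{\mu\nu}F(s_1,s_2,s)\,,\qquad
E^{\mu\nu}=\varepsilon^{\mu\nu\alpha\beta}q_\alpha q^\prime_\beta\,,
\ee
with $F$ homogeneous of degree $-t$. The contribution of one conformal family
is an eigenfunction of the quadratic Casimir operator acting on the two
currents. On a covariant and homogeneous function the Lorentz and dilatation
parts of this operator are numbers. Hence $T$ is an eigenfunction of the
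remaining part, $p\cdot(K+K^\prime)$. Here $K$ and $K^\prime$ generate special
conformal transformations of the two currents. For a current of dimension
three one has \cite{BMS}, with $\partial=\partial/\partial q$ at fixed
$q^\prime$,
\be
K^\kappa T^{\mu\nu}=\big[-2\partial^\kappa-2(q\cdot\partial)\partial^\kappa
+q^\kappa\partial^2\big]T^{\mu\nu}
+2\delta^{\kappa\mu}\partial_\alpha T^{\alpha\nu}
-2\partial^\mu T^{\kappa\nu}\,.
\ee
Because of $\partial_\alpha T^{\alpha\nu}=p_\alpha T^{\alpha\nu}=0$, the last
two terms yield $2T^{\mu\nu}$ when contracted with $p_\kappa$. In the others
one uses $q\cdot\partial E=p\cdot\partial E=E$ and
$\partial^\kappa F=2q^\kappa F_1+2p^\kappa F_s$, where subscripts denote
derivatives with respect to $s_1$, $s_2$, $s$. This leads to
\be
p\cdot K\,T=4E\,\Big\{p\cdot q\,\big[F_s+sF_{ss}-s_1F_{11}\big]-s_1F_1
-2s\big[F_s+s_1F_{1s}+p\cdot q\,F_{ss}\big]\Big\}\,,
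\ee
with $p\cdot q=(s+s_1-s_2)/2$. Adding the same expression for the second
photon and applying Euler's relation to $F$ and $F_s$, one arrives at
\be
s^2F_{ss}+2t\,sF_s-p\cdot q\;s_1F_{11}-p\cdot q^\prime\,s_2F_{22}
={\rm const}\cdot F\,.
\ee
Write $F=s^{-t}G(u,v)$ with $u=s_1/s$, $v=s_2/s$, and let
$\theta=u\partial_u+v\partial_v$. The equation becomes
\be
HG={\cal E}G\,,\qquad
H=2\theta(\theta+1)-(1+u-v)\,u\partial_u^2-(1-u+v)\,v\partial_v^2\,.
\label{eq:casimir}
\ee
In terms of $x=1/y$ and $\xb=1/\yb$, Eq.\ \req{eq:y} reads
$u=(x+1)(\xb+1)/4$, $v=(x-1)(\xb-1)/4$. Let $r=x-\xb$, $w=x^2-1$,
$A=w\partial_x$ and $D=w\partial_x^2$, with barred symbols referring to
$\xb$. The chain rule gives $\theta=(A-\bar A)/r$ and
\be
H=D+\bar D+\frac4r\,(A-\bar A)\,.
\label{eq:H}
\ee
An operator of this type governs the six-dimensional partial waves of
\cite{DO}.

Equation \req{eq:casimir} determines $G$ up to normalization. The operator
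product expansion is an expansion in $p$ at fixed $\bar q=(q-q^\prime)/2$,
where $\bar q^2=\cQ^2$ and $s=4y\yb\cQ^2$. Hence $G$ is a series in
\be
e_{jl}=(y\yb)^t\,(y^j\yb^{\,l}+y^l\yb^{\,j})\,,\qquad j\geq l\geq0\,,
\ee
and $j+l$ counts the powers of $p$. The primary $O$ enters through the only
available structure,
$\varepsilon^{\mu\nu\alpha\beta}\bar q_\alpha O_{\beta\mu_1\cdots\mu_n}
\bar q^{\mu_1}\cdots\bar q^{\mu_n}$. It supplies the terms with $j+l=n$, among
them $e_{n0}$. The descendants have $j+l>n$. The part of $H$ which preserves
$j+l$ is
\be
\theta_y(\theta_y+1)+\theta_{\yb}(\theta_{\yb}+1)
+4\,\frac{\yb\,\theta_y-y\,\theta_{\yb}}{y-\yb}\,,\qquad
\theta_y=y\partial_y\,,
\ee
and the rest raises $j+l$ by two. If the $e_{jl}$ are ordered first by $j+l$
and then by $l$, the operator $H$ is triangular with diagonal elements
\be
{\cal E}_{jl}=(t+j)(t+j+1)+(t+l)(t+l-3)\,.
\ee
It follows that ${\cal E}={\cal E}_{n0}$. As it should, $2{\cal E}$ equals the
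Casimir eigenvalue $\Delta(\Delta-4)+N(N+2)$ for spin $N=n+1$ and dimension
$\Delta=2t+N$. For $j+l=n$ and $l>0$ one has
${\cal E}_{jl}-{\cal E}=-2l(n+2-l)\neq0$. For $j+l>n$ the difference is
$2t(j+l-n)$ plus an integer, and does not vanish for irrational $t$. All
coefficients then follow recursively from that of $e_{n0}$. The coefficients
of descendants are rational functions of $t$, so other values of $t$ are
covered by continuity. In particular, $\gamma=0$ is understood as a limit.

It remains to be verified that \req{eq:main} is this solution. From
\req{eq:H} one finds
\be
H\,r^{-3}=r^{-3}\widetilde H\,,\qquad
\widetilde H=D+\bar D-\frac2r\,(A-\bar A)\,.
\ee
The series for $h_\lambda$ shows that $k_\lambda=y^\lambda h_\lambda(y)$ obeys
$Dk_\lambda=\Lambda k_\lambda$ with $\Lambda=\lambda(\lambda+1)$. Put
$\bar\Lambda=\sigma(\sigma+1)$ and $\Sigma=\Lambda+\bar\Lambda$, and note that
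$\Lambda-\bar\Lambda=\delta$ and $\Sigma-2={\cal E}$. Let
$\chi=k_\lambda(y)k_\sigma(\yb)$, $X=A\chi$, $Y=\bar A\chi$ and $S=x+\xb$. Then
\be
AX=2xX+\Lambda w\chi\,,\qquad DX=(\Lambda+2)X+2x\Lambda\chi\,,\qquad
\bar DX=\bar\Lambda X\,,\qquad \bar AX=AY\,,
\ee
and analogously for $Y$. With $w-\bar w=rS$ these relations give
\ba
(\widetilde H-\Sigma)(X+Y)&=&\delta\,r\chi-\frac{2S}r\,(X-Y)
-\frac{\delta}{r}\,(w+\bar w)\chi\,,\nn\\
(\widetilde H-\Sigma)\,S\chi&=&2(X+Y)-2S\chi-\frac{2S}r\,(X-Y)\,,\nn\\
(\widetilde H-\Sigma)\,r\chi&=&-\frac2r\,(w+\bar w)\chi\,.
\ea
Consequently,
\be
Z=X+Y-S\chi-\frac\delta2\,r\chi
=\frac12\,y^{\lambda-1}\yb^{\,\sigma-1}R(y,\yb)
\ee
satisfies $\widetilde HZ=(\Sigma-2)Z={\cal E}Z$. The same holds for
$Z_-=Z(y,\yb)-Z(\yb,y)$, since $\widetilde H$ is symmetric under
$y\leftrightarrow\yb$. If the Taylor expansion of $Z_-$ about $r=0$ begins
with $r^k$, the equation demands $k(k-3)=0$. As $Z_-$ is odd, $k=3$. Thus
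$r^{-3}Z_-\propto(y\yb)^tW_n$ solves \req{eq:casimir}, and $W_n$ is symmetric
and analytic for $|y|,|\yb|<1$. Its expansion begins at degree $n$ and
contains $y^n$. This proves \req{eq:main}. It also shows that the sum over
descendants converges for all space-like virtualities, however large $m$ is.

Massless QCD becomes conformal if electrically neutral flavours are added
and their number is tuned to a perturbative zero of the $\beta$ function
\cite{BZ}. There \req{eq:main} holds to all orders in $\als$, with $\gamma$
the matrix of anomalous dimensions. The coefficient of a primary is measured
by forward matrix elements, i.e.\ it is the moment $N=n+1$ of the coefficient
function of the structure function $g_1$. For the physical number of flavours
there are further terms proportional to the $\beta$ function
\cite{BJM20,mueller}. They do not affect the NLO coefficients. NLO means
order $g^2$ for the two-parton operators, and order $g^3$ for the three-parton
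operators to which the equations of motion reduce the divergences. A loop of
neutral quarks carries hard momentum only if it is joined to the rest of the
graph by at least two gluons, which costs $g^4$. The NLO coefficients are
hence independent of the number of neutral flavours and may be evaluated in
the conformal theory. It is understood that the operators, including those of
genuine higher twist, are subtracted as in that theory. The Gegenbauer
coefficients in this conformal scheme are denoted by $\hat B_n$.

With $a=\als/\pi$, $N=n+1$ and $S_k(N)=\sum_{j=1}^Nj^{-k}$, the one-loop
evolution reads \cite{KP13}
\ba
\mu^2\frac{dB_n^{(1)}}{d\mu^2}&=&-a\big[g_nB_n^{(1)}-\kappa_nB_n^{(g)}\big]\,,
\nn\\
g_n&=&\frac{C_F}4\Big[4S_1(N)-3-\frac2{N(N+1)}\Big]\,,\qquad
\kappa_n=\frac{C_F\,n(n+3)}{72\,N(N+1)}\,.
\ea
In this normalization the $\overline{\rm MS}$ coefficients of $g_1$
\cite{GRSV} are $-a\kappa_n[1+S_1(n)]$ for gluons and $1+ac_n$ for quarks,
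where
\be
c_n=\frac{C_F}2\Big[S_1^2(N)-S_2(N)+\Big(\frac32-\frac1{N(N+1)}\Big)S_1(N)
+\frac1{N^2}+\frac1{2N}+\frac1{N+1}-\frac92\Big]\,.
\ee
Expansion of \req{eq:main} to first order in $\gamma$ now yields the NLO form
factor with all kinematic mass corrections,
\ba
\cF^{(1)}&=&\frac1{\cQ^2}\sum_{n=0,2,\cdots}r_n\Big\{
\hat B_n^{(1)}\big[(1+ac_n)W_n+ag_nV_n\big]\nn\\
&&\hspace{6em}-\,a\kappa_nB_n^{(g)}\big[(1+S_1(n))W_n+V_n\big]\Big\}\,,\nn\\
V_n&=&\frac{\partial W_n}{\partial\gamma}+W_n\ln\frac{\mu^2}{\cQ^2}\,.
\label{eq:nlo}
\ea
Here $W_n$ and $V_n$ are taken at $\gamma=0$. The numbers
$r_n=3/[2h_{n+1}(1)]=1,\,12/35,\,8/77,\ldots$ are those of the massless
tree-level result. For the octet the gluon term is to be omitted. The relation
of $\hat B_n$ to the $\overline{\rm MS}$ coefficients does not involve $m$. It
follows by comparing \req{eq:nlo} at $m=0$, power by power in $\omega$, with
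the $\overline{\rm MS}$ result \cite{KP19}. One finds $\hat B_0=1$ and
$\hat B_2=B_2-7a/18$. The values $c_2=5/12$, $c_4=523/270$, $g_2=25/18$ and
$\kappa_2=5/324$, and the ratios $1+S_1(n)=5/2,\,37/12$ for $n=2,4$, agree with
Eq.\ (13) of \cite{KP19}, whose gluon coefficient is $B_n^{(g)}/30$.

The region of small $\omega$ is dominated by the term $n=0$, which is
elementary. One has $h_{-1}=1$, $\tilde h_{-1}=y^2$, $\tilde h_1=3-h_1$ and
\be
h_1(y)=\frac3{2y^3}\big[y-(1-y^2)\,{\rm artanh}\,y\big]\,.
\ee
The addition theorem for artanh turns \req{eq:main} into
$W_0=h_1(\zeta)/(1-y\yb)$ with $\zeta=(y-\yb)/(1-y\yb)$. The contribution of
the axial-vector current is therefore
\be
\cF\big|_{n=0}=(1-a)\,\frac{h_1(\zeta)}{\Qb^2+m^2/2}\,,\qquad
\zeta^2=1-\frac{Q^2Q^{\prime2}}{(\Qb^2+m^2/2)^2}\,.
\label{eq:n0}
\ee
The next partial wave begins with $W_2=(y+\yb)^2-2y\yb/3$ for any $\gamma$. To
first order in $\omega^2$ and $m^2/\Qb^2$, and for $\mu=\Qb$, one obtains
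\ba
\Qb^2\cF^{(1)}&=&(1-a)\Big[1+\frac{\omega^2}5-\frac{3m^2}{10\,\Qb^2}\Big]\nn\\
&+&\frac{12}{35}\Big[\omega^2+\frac{m^2}{6\,\Qb^2}\Big]
\Big[\Big(1+\frac{5a}{12}\Big)\hat B_2^{(1)}-\frac{25a}{648}B_2^{(g)}\Big]\,.
\ea
Unlike the massless prediction \cite{kroll03,KP19}, the value at $\omega=0$
depends on the shape of the distribution amplitudes. To this order the
dependence can be removed with the help of the slope in $\omega^2$:
\be
\Big[1-\frac{m^2}{6\,\Qb^2}\frac{\partial}{\partial\omega^2}\Big]
F_{P\gamma^*}\Big|_{\omega=0}
=\frac{\sqrt2}{3\sqrt3}\,\frac{f_P^{(8)}+2\sqrt2f_P^{(1)}}{\Qb^2}\,
\Big[1-\frac{\als}\pi\Big]\Big[1-\frac{m^2}{3\,\Qb^2}\Big]\,.
\label{eq:sumrule}
\ee
A power-like deviation from \req{eq:sumrule} at relative order $1/\Qb^2$
measures genuine twist-four and quark-mass effects. At the lowest point of
\cite{babar18}, $\Qb^2=6.48\gev^2$ and $\omega=0$, Eq.\ \req{eq:n0} lies $4\%$
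below its massless value. This is as large as the parametric error quoted in
\cite{KP19}.

For a real photon one has $y=1$, $\yb=-\rho$ and $\cQ^2=Q^2/[2(1-\rho)]$, with
$\rho=m^2/(2Q^2+m^2)$. Every partial wave has a finite limit: by Gauss'
formula
$h_\lambda(1)=2^{\lambda+1}\Gamma(\lambda+3/2)/[\sqrt\pi\,\Gamma(\lambda+2)]$,
and $dh_\lambda/dy$ grows only logarithmically, so that
$\tilde h_\lambda(1)=h_\lambda(1)$. The ratio of \req{eq:main} to its value at
$m=0$ is
\ba
M_n&=&\frac{(1-\rho)^{1+\gamma}}{(\delta-2\gamma)(1+\rho)^3}
\Big\{\big[\delta(1+\rho)+2\rho\big]h_\sigma(\rho)-2\tilde h_\sigma(\rho)\nn\\
&&\quad+\,\rho^{n+2}\,\frac{h_\sigma(1)}{h_\lambda(1)}
\Big(\big[\delta(1+\rho)-2\rho\big]h_\lambda(\rho)
+2\tilde h_\lambda(\rho)\Big)\Big\}\,.
\label{eq:M}
\ea
From here on $M_n$ and $M_n^\prime=\partial M_n/\partial\gamma$ are taken at
$\gamma=0$. With $\ell_n=\ln(4\mu^2/Q^2)+\psi(n+5/2)-\psi(n+3)$, Eq.\
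\req{eq:nlo} becomes
\ba
\frac{Q^2}3\,\cF^{(1)}&=&\sum_{n=0,2,\cdots}\Big\{
\hat B_n^{(1)}\big[(1+ac_n+ag_n\ell_n)M_n+ag_nM_n^\prime\big]\nn\\
&&\hspace{4em}-\,a\kappa_nB_n^{(g)}
\big[(1+S_1(n)+\ell_n)M_n+M_n^\prime\big]\Big\}\,.
\label{eq:real}
\ea
At fixed $Q^2>0$ both $M_n$ and $M_n^\prime$ are bounded uniformly in $n$. This
is evident for the first line of \req{eq:M}. For the second line note that the
coefficient of $y^{2k}$ in $h_\lambda$ is positive for $\lambda\geq1$, and that
its logarithmic derivative with respect to $\lambda$ lies between $0$ and $2k$.
Since $k^2\rho^{2k}$ is bounded, $h_\lambda(\rho)$,
$\tilde h_\lambda(\rho)/\lambda$ and their $\lambda$ derivatives do not exceed
a fixed multiple of $h_\lambda(1)$. The logarithmic derivative of
$h_\lambda(1)$ is bounded as well. The series \req{eq:real} thus converges
absolutely if $\sum|\hat B_n^{(1)}|\ln^2n$ and $\sum|B_n^{(g)}|\ln n$ do, just as
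for $m=0$. The summed mass terms introduce no new end-point singularity at
NLO, either for quarks or for gluons.

There is an independent check of \req{eq:M}. With $\tau=m^2/(Q^2+m^2)$ it gives
\be
M_0=\frac{Q^2}{Q^2+m^2}\,,\qquad
\frac{M_n}{M_0}=1-\frac\tau2+\frac{\tau(1-\tau)}{(n+1)(n+2)}
+{\cal O}(\tau^{n+2})\,.
\label{eq:tree}
\ee
The ratio $M_n/M_0$ is the mass dependence of the helicity amplitude, which is
proportional to $(Q^2+m^2)F_{P\gamma}$. A pseudoscalar pole in the generalized
parton distribution $\widetilde E$ makes the convolutions in the Compton
amplitude $A_0^{(2)}$ of \cite{BJM25} independent of the skewness. At the pole
the tree-level twist-six kernel given there reduces to
\be
\frac{1-\tau/2}{1-z}-\tau(1-\tau)\,\frac{\ln(1-z)}z+\frac32\,\tau^2\,.
\ee
Integrated over $0<z<1$ with $2z(1-z)C_n^{3/2}(2z-1)$, the three terms yield
$1-\tau/2$, $\tau(1-\tau)/[(n+1)(n+2)]$ and $\delta_{n0}\tau^2/2$. This agrees
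with \req{eq:tree} for all even $n$. For $n=0$ the three terms add up to one,
which tests the second line of \req{eq:M} too. The NLO term for $n=2$ follows
from \req{eq:M} and $h_{\gamma-1}(\rho)=1-\gamma\rho^2/2+\cdots$:
\be
M_2^\prime=M_2\ln(1-\rho)+\frac{1-\rho}{(1+\rho)^3}\,
\frac{\rho-\rho^2-7\rho^3}{12}+{\cal O}(\rho^4)\,.
\ee

The bearing of these terms on the gluon coefficient can be estimated from the
fit presented in \cite{KP13}. That fit truncates the $\overline{\rm MS}$ series
at $n=2$ and uses, at $\mu=Q$, the massless expression
\be
J_0=1-\frac{5a}3+\Big(1+\frac{295a}{216}\Big)B_2-\frac{275a}{3888}\,B_2^{(g)}
\ee
for $J=Q^2\cF/3$. Its result at $\mu_0=1\gev$ is
\be
B_2^{(8)}=-0.05\pm0.02\,,\qquad B_2^{(1)}=-0.12\pm0.01\,,\qquad
B_2^{(g)}=19\pm5\,.
\label{eq:old}
\ee
In this model the $\hat B_n$ with $n\geq4$ are of order $\als$, and by
\req{eq:tree} their factors $M_n$ differ from $M_2$ by about $0.01$ at most.
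If this difference is ignored, \req{eq:real} takes the form
\be
J=(1-a)M_0+(J_0-1+a)M_2
+aM_2^\prime\Big[\frac{25}{18}B_2-\frac5{324}B_2^{(g)}\Big]\,.
\label{eq:J}
\ee
The coupling of \cite{KP13} is $\als=0.484,\,0.303,\,0.219$ at
$\mu^2=1,\,4,\,20\gev^2$. Its LO evolution from $\mu_0$ to the latter two scales
multiplies $B_2^{(8)}$ by $0.733$ and $0.590$, and the vector
$(B_2^{(1)},B_2^{(g)})$ by
\be
\left(\begin{array}{ll}0.734&0.00215\\0.626&0.521\end{array}\right)
\qquad{\rm and}\qquad
\left(\begin{array}{ll}0.592&0.00263\\0.767&0.332\end{array}\right)\,.
\ee
With $f_{\eta^\prime}^{(8)}/f_{\eta^\prime}^{(1)}=-0.46/1.15$ \cite{kroll03} and
$B_2^{(8)}(\mu_0)=-0.05$ one may write
\be
I\equiv\frac{\sqrt3\,Q^2F_{\eta^\prime\gamma}}{4f_{\eta^\prime}^{(1)}}
=J^{(1)}-0.1414\,J^{(8)}=I_0+I_1B_2^{(1)}(\mu_0)+I_gB_2^{(g)}(\mu_0)\,.
\label{eq:I}
\ee
The coefficients are listed in Tab.\ \ref{tab:I}.

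\begin{table}
\begin{tabular}{cccccccc}
\hline
$Q^2\,[{\rm GeV}^2]$ & $m$ & $M_0$ & $M_2$ & $M_2^\prime$ & $I_0$ & $I_1$
& $10^3I_g$\\
\hline
4  & 0                 & 1     & 1     & 0        & 0.726 & 0.826 & $-1.13$\\
20 & 0                 & 1     & 1     & 0        & 0.763 & 0.645 & $+1.24$\\
4  & $m_{\eta^\prime}$ & 0.813 & 0.748 & $-0.076$ & 0.594 & 0.611 & $-0.81$\\
20 & $m_{\eta^\prime}$ & 0.956 & 0.939 & $-0.020$ & 0.731 & 0.604 & $+1.17$\\
\hline
\end{tabular}
\caption{Mass factors and coefficients of the scaled $\eta^\prime\gamma$ form
factor, without and with the meson mass}
\label{tab:I}
\end{table}

For the parameters \req{eq:old} the gluon term raises the massless $I$ by
$0.045$ between $4$ and $20\gev^2$. The mass terms lower $I$ by $17\%$ and $4\%$
at these two points, which adds $0.07$ to the rise. They are thus larger than
the gluonic signal and act in the same direction. If \req{eq:J} is required to
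reproduce the fitted massless form factor at both points, the two linear
equations give
\be
B_2^{(1)}(\mu_0)\simeq0.00\,,\qquad B_2^{(g)}(\mu_0)\simeq-17\,.
\label{eq:new}
\ee
The singlet quark distribution amplitude moves to the asymptotic form. The gluon
coefficient shifts by about seven times its quoted error and changes sign. It
must be stressed that \req{eq:new} is a two-point estimate of a bias and not a
new fit to the data. Genuine twist-four terms and, for a real photon, soft
end-point contributions are of the same power in $1/Q^2$ \cite{agaev}. They are
omitted here as they are in \req{eq:old}. What the estimate shows is that a
calculable effect alone is large enough to overturn the sign of $B_2^{(g)}$
found in the massless analysis.

Future analyses can use \req{eq:nlo} and \req{eq:real} in place of the massless
formulas without introducing a parameter. Terms explicitly proportional to
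quark masses are not contained in them. For the $\eta$ such terms are of the
same order as $m_\eta^2$ and have to be added, whereas the $\eta^\prime$ mass
survives in the chiral limit. Beyond NLO, \req{eq:main} converts the
coefficient functions and anomalous dimensions of $g_1$ into the kinematic
form factor up to terms proportional to the $\beta$ function, which have not
been calculated here. Lastly, the derivation made no use of the parton content
of the operator or of the smallness of $\gamma$. With $\gamma\simeq1,2,\ldots$
the same functions sum the descendants of the axial operators of genuine twist
four, six and so on. They apply as well to heavier pseudoscalars such as the
$\eta(1405)$, for which $M_0$ is about $2/3$ at $Q^2=4\gev^2$.

\end{document}
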